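\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\defin}[1]{\textbf{\emph{#1}}}

\title{Randomness and Piecewise Affine Maps of the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize algorithmic randomness in terms that make no reference to computability. A \emph{baker map} cuts the unit square into finitely many dyadic rectangles and reassembles them affinely, preserving area. We construct a single baker map such that the Martin-L\"of random reals are exactly the first coordinates of the non-dyadic points whose orbits visit the left half of the square with a limit frequency. We also prove that a real is Schnorr random if and only if every ergodic baker map has a typical point above it, and Kurtz random if and only if every ergodic baker map has a point with dense orbit above it. The projection to one coordinate cannot be avoided.
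\end{abstract}

\section{Introduction}

Von Mises wanted to define an individual random sequence through the existence of limit frequencies. The definitions that prevailed, those of Martin-L\"of and Schnorr, quantify over algorithms instead (see~\cite{DH}). Ergodic theory has since brought the frequencies back. For a point of the Cantor space, the following characterizations are known.
\begin{enumerate}
\item \emph{Typicality}. G\'acs, Hoyrup and Rojas~\cite{GHR} proved that Schnorr randomness amounts to being typical for all computable mixing systems. One may also use all computable ergodic systems (see~\cite{FT}).
\item \emph{Convergence}. Martin-L\"of randomness amounts to the convergence of the Birkhoff averages of computable observables in all computable measure-preserving systems. One direction is due to V'yugin~\cite{Vyu} and the other to Franklin and Towsner~\cite{FT}.
\item \emph{Density}. Kurtz randomness amounts to having a dense orbit in all computable ergodic systems, as shown recently by Veltri~\cite{Vel}.
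\end{enumerate}
There are also versions for semi-computable observables~\cite{BDHMS,MNZ}. In all of these results the algorithm has moved from the test to the dynamics or to the observable, and the object that exposes a non-random point is built in infinitely many stages. At the other extreme, the typical points of the doubling map are the normal numbers, which can even be computable. So the question remains whether randomness can be recognized by dynamical systems that one could define without knowing what an algorithm is.

We show that it can. A \emph{baker map} is an area-preserving bijection of the unit square that is obtained by cutting the square into finitely many dyadic rectangles, rescaling each of them along the axes, and translating it onto a dyadic rectangle. To stay off the cuts, we discard once and for all the points having a dyadic rational coordinate.

\bigskip
\noindent\textbf{Theorem.} \emph{There is a baker map such that a real $x$ is Martin-L\"of random if and only if, for some $y$, the orbit of $(x,y)$ visits the left half of the square with a limit frequency.}

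\emph{A real $x$ is Schnorr random if and only if every ergodic baker map has a typical point of the form $(x,y)$. It is Kurtz random if and only if every ergodic baker map has a point $(x,y)$ with a dense orbit.}
\bigskip

The statement resembles Matiyasevich's theorem, which describes the r.e.\ sets as projections of solution sets of polynomial equations. Here too the projection is essential, as we show in Theorem~\ref{t.projection}. The first map of the theorem encodes a universal test and has very many pieces. Its statistics cannot be observed along any computable orbit: the limit frequency exists almost everywhere, but at no computable point, not even at $(1/3,1/3)$.

That baker maps can simulate Turing machines goes back to Moore~\cite{Moo}. They are the area-preserving elements of Brin's group $2V$~\cite{Bri}, and can be viewed as reversible machines whose two half-tapes are $x$ and $y$~\cite{BB,BKS}. Such a simulation is not enough for our purpose. It controls the configurations with a blank tape, which form a null set, whereas our tape is full and half of it is chosen by an adversary. Nothing can be erased, since area is preserved. Moreover, the configurations that belong to no legitimate computation may form periodic islands, and one island would ruin the construction. Our main tool (Theorem~\ref{t.realization}) produces baker maps in which \emph{every} orbit is accounted for. It uses unary counters, as in Hooper's work on arbitrary configurations~\cite{Hoo}, and the tour of a computation tree of Lange, McKenzie and Tapp~\cite{LMT}.

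Section~\ref{s.comp} fixes the notation and the model of computation. Section~\ref{s.baker} develops the tools for building baker maps, and does not involve randomness. Section~\ref{s.rand} converts randomness tests into dynamics. The main result is proved in Section~\ref{s.main}, which is followed by a version for mixing maps of the cube and by the proof that the projection is needed.

\section{Computability}\label{s.comp}

Let $\B=\{0,1\}$ and let $\I$ be the set of binary sequences $x=x_1x_2\dots$ that are not eventually constant. Binary expansion identifies $\I$ with the non-dyadic points of $[0,1]$. For a word $u$, the cylinder $[u]$ is the set of sequences beginning with $u$. We write $\lambda$ for the Lebesgue measure on $\I$ and $\mu$ for the area on $\Omega=\I\times\I$. A function or set has \defin{depth} $n$ if it depends only on the first $n$ digits of each coordinate. We write $x\sim x'$ if $x=uz$ and $x'=u'z$ for some words $u,u'$, possibly of different lengths. This is an equivalence relation.

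\subsection{Counter machines}

A \defin{counter machine} has a finite set $Q$ of states and finitely many counters with values in $\N$. The current state and the set of counters equal to zero determine the next state and an operation: do nothing, add $1$ to a counter, or subtract $1$ from a non-zero counter. Our machines never halt. The \defin{run} is the sequence of states $q_0,q_1,\dots$ obtained from the initial state $q_0$ with all counters zero. Every computable function can be evaluated by a subroutine of such a machine~\cite{Min}.

\subsection{Gates}

A permutation $g$ of $\B^n$ acts on $\I$ by $ux\mapsto g(u)x$, and on $\Omega$ through the first coordinate. Let $\sigma(x,\delta y)=(\delta x,y)$ for $\delta\in\B$. The finite set $\Gamma$ of \defin{gates} consists of $\sigma$, $\sigma^{-1}$ and the permutations of $\B^3$. The next lemma is standard~\cite{Tof,Bar+}.

\begin{lemma}\label{l.gates}
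Every permutation of $\B^n$, acting on $\Omega$, can be effectively written as a product of gates.
\end{lemma}
\begin{proof}
Conjugating by powers of $\sigma$, we can act on any three consecutive digits of $x$. Hence we can permute digits, and so act on any three digits. For distinct indices, the map ``add $x_{i_1}\cdots x_{i_l}$ to $x_t$ modulo $2$'' is thus available when $l\le2$. For larger $l$ it equals $(ab)^2$, where $a$ adds $x_{i_1}\cdots x_{i_{l-1}}$ to an unused digit $x_s$ and $b$ adds $x_sx_{i_l}$ to $x_t$. Taking $l=n-1$ and conjugating by flips of digits, we get the transposition of any two words of length $n$ that differ in one place. These transpositions generate all permutations.
\end{proof}

\section{Baker Maps}\label{s.baker}

A \defin{box} is a copy of $\Omega$ whose area is declared to be $2^j$ for some $j\in\Z$. A \defin{rectangle} $[u]\times[v]$ in a box is again a box, through the chart $(x,y)\mapsto(ux,vy)$. A \defin{figure} is a finite disjoint union of boxes.

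\begin{definition}
A \defin{rearrangement} is a bijection between two figures obtained as follows: cut both into finitely many rectangles, match rectangles of equal area, and map each one to its partner by $(ux,vy)\mapsto(u'x,v'y)$. A \defin{baker map} is a rearrangement of $\Omega$ onto itself.
\end{definition}

For example, $\sigma^{-1}$ is the classical baker's transformation. Rearrangements preserve area and are closed under composition and inversion. Any two figures of equal area are related by a rearrangement, since both can be cut into rectangles of one small area. A rearrangement replaces the first coordinate $x$ by some $x'\sim x$.

\subsection{Realizable maps}

We shall build rearrangements from components that need many steps to do their work.

\begin{definition}
Let $Z,Z',W$ be figures and let $S:Z\sqcup W\to Z'\sqcup W$ be a rearrangement such that no point remains in $W$ forever under $S$, or under $S^{-1}$. Every $\omega\in Z$ then reaches a point $F(\omega)\in Z'$ after a finite number of steps, called its \defin{delay}, and $F:Z\to Z'$ is a bijection. A map $F$ obtained in this way is \defin{realizable}.
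\end{definition}

Note that every point of $W$ lies on a trajectory from $Z$ to $Z'$. If $Z'=Z$, then $S$ is a tower over $F$ whose height is the delay.

\begin{lemma}\label{l.closure}
Rearrangements are realizable with delay $1$. Inverses, disjoint unions and compositions of realizable maps are realizable, and delays add up along a composition. If $F$ is a realizable bijection of $Z\sqcup V$ and every point visits $Z$ in both the future and the past, then the first return map to $Z$ is realizable. Its delay is the sum of the delays of $F$ along the way.
\end{lemma}
\begin{proof}
For inverses use $S^{-1}$, and for disjoint unions use the disjoint union of the rearrangements. For a composition, do the same and make the intermediate figure a part of $W$. For the first return map, make $V$ a part of $W$.
\end{proof}

We may also multiply all areas by a common power of $2$. A word $0^n1$ will be called a \defin{block}.

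\begin{example}[Moving a block]
For $\epsilon\in\B$ and $\bar\epsilon=1-\epsilon$, the map
\[
\beta_\epsilon(x,\epsilon^n\bar\epsilon y)=(0^n1x,y)
\]
is realizable with delay $n+1$. Let $Z,Z',W$ be copies of $\Omega$ and define $S$ by
\begin{align*}
Z\ni(x,\bar\epsilon y)&\mapsto(1x,y)\in Z', & Z\ni(x,\epsilon y)&\mapsto(1x,y)\in W,\\
W\ni(x,\bar\epsilon y)&\mapsto(0x,y)\in Z', & W\ni(x,\epsilon y)&\mapsto(0x,y)\in W.
\end{align*}
No point remains in $W$ forever in either direction, because $x$ and $y$ are not eventually constant.
\end{example}

\begin{example}[The odometer]\label{x.odometer}
We also read $y\in\I$ as the $2$-adic integer $\sum_iy_i2^{i-1}$, which identifies $\I$ with $\Z_2\setminus\Z$. Sums such as $y+1$ always refer to this reading. The valuation $\val(y)$ is the number of leading zeros of $y$. The map $\beta_0^{-1}\beta_1$ sends $(x,1^c0y)$ to $(x,0^c1y)$. Hence $(x,y)\mapsto(x,y+1)$ is realizable with delay $2\val(y+1)+2$.
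\end{example}

\begin{example}[Fetching a digit]
For fixed $j\ge0$ let $e_j(x,w\delta y)=(x,\delta wy)$, where $w$ consists of $j$ blocks and $\delta\in\B$. To obtain this map, apply $\beta_0^j$, and then apply $\beta_0^{-j}$ in the chart of each of the two rectangles $\I\times[\delta]$. So $e_j$ is realizable, with a delay depending only on $w$.
\end{example}

\subsection{Counters}

Fix a finite set $Q$ and an integer $d$. An element $(q,\mathbf n)$ of $Q\times\N^d$ is a \defin{control state}, and its \defin{weight} $|\mathbf n|$ is the sum of its counters. A \defin{cell} is a set $K=\{q\}\times J_1\times\dots\times J_d$ in which each $J_i$ is either a singleton $\{a_i\}$ or a ray $\{a_i,a_i+1,\dots\}$. The finite unions of cells form a Boolean algebra.

If the rays of $K$ have indices $i_1<\dots<i_l$, we identify $K\times\Omega$ with a box of area $2^{l-|\mathbf a|}$ by the bijection
\begin{equation}\label{e.code}
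(q,\mathbf n,x,y)\longmapsto\bigl(x,\;0^{n_{i_1}-a_{i_1}}1\cdots0^{n_{i_l}-a_{i_l}}1\,y\bigr).
\end{equation}
We call $(x,y)$ the \defin{data}. Every finite partition of a set $C$ into cells thus turns $C\times\Omega$ into a figure.

\begin{lemma}\label{l.counters}
Let $\theta:C\to C$ be a bijection that preserves weight, and let $\gamma:C\to\Gamma$. Suppose that $C$ has a finite partition into cells, on each of which $\gamma$ is constant and $\theta$ is a translation $(q,\mathbf n)\mapsto(q',\mathbf n+\mathbf t)$. Then, for the figure given by any finite partition of $C$ into cells, the map
\[
(s,\omega)\mapsto(\theta(s),\gamma(s)\omega)
\]
is realizable, with a delay depending only on the control state $s$.
\end{lemma}
\begin{proof}
We compose three kinds of maps. Each has a delay depending only on the control state.

\emph{Changing the partition.} Split the $(j+1)$-st ray of a cell into $\{a\}$ and $\{a+1,a+2,\dots\}$. In~\eqref{e.code}, the digit that follows the first $j$ blocks is $1$ in the first case and $0$ in the second. Deleting this digit gives precisely the code in the corresponding smaller cell, whose box has half the area. So the change of code is $e_j$ followed by a rearrangement. For large $D$, repeated splitting leads from any given partition to the one whose factors are $\{0\},\dots,\{D-1\}$ and $\{D,D+1,\dots\}$. By Lemma~\ref{l.closure}, we can therefore pass from any partition to any other.

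\emph{Applying a gate to the data in a cell.} A permutation of $\B^3$ acts as a rearrangement of the box. If the cell has $l$ rays, the gate $\sigma$ acts on the codes as $\sigma e_l$, and $\sigma^{-1}$ acts as the inverse of this map.

\emph{Translating a cell.} The image is a cell whose box has the same area, since weight is preserved. The code~\eqref{e.code} does not change, so this is a rearrangement.

Now pass to the partition in the hypothesis, apply the gates, translate the cells, and return from the image partition to the original one.
\end{proof}

\subsection{Running a machine}

Call a sequence $(G_c)_{c\ge0}$ of bijections of $\Omega$ \defin{programmable} if the map
\[
(x,0^c1y)\mapsto(x',0^c1y'),\qquad\text{where }(x',y')=G_c(x,y),
\]
is realizable with a delay depending only on $c$. Termwise products of programmable sequences are programmable. The leading zeros will serve as fuel for a computation of $c$ steps.

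\begin{proposition}\label{p.machine}
Let $M$ be a counter machine with set of states $Q$ and run $q_0,q_1,\dots$. Let $\gamma,\eta:Q\to\Gamma$ and $\tau\in\Gamma$, and put
\[
P_c=\eta(q_c)\,\gamma(q_{c-1})\cdots\gamma(q_0).
\]
Then $(P_c^{-1}\tau P_c)_c$ is programmable.
\end{proposition}
\begin{proof}
Add to $M$ a state $\dagger$ and two counters, \emph{fuel} and \emph{waste}. Let $V$ be the set of all the resulting control states, reachable or not. A \emph{root} is an element of $V$ with state $\dagger$ in which all counters other than waste are zero. Every other $v\in V$ receives a parent $\pi(v)$ and a label $\ell(v)\in\Gamma$.
\begin{itemize}
\item If the state is $q\in Q$ and fuel is positive, make one step of $M$. Subtract $1$ from fuel and add $1-\Delta$ to waste, where $\Delta\in\{-1,0,1\}$ is the change in the counters of $M$. The label is $\gamma(q)$.
\item If the state is $q\in Q$ and fuel is zero, change the state to $\dagger$. The label is $\eta(q)$.
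\item If the state is $\dagger$, move one unit to waste from the first non-zero counter other than waste. The label is $\id$.
\end{itemize}
The map $\pi$ preserves weight and leads from every element to a root. So the elements of weight $c$ form a finite tree $V_c$ with one root. The non-roots are partitioned into cells $K_1,\dots,K_m$ on each of which $\pi$ is a translation and $\ell$ is constant.

Let $C=V\times\{0,\dots,m\}$, the last component being counted as part of the finite state. For $v\in K_i$, let $\alpha$ exchange $(v,0)$ with $(\pi(v),i)$, and let $\alpha$ fix all other elements. This is well defined because $\pi$ is injective on $K_i$. Put $\rho(v,i)=(v,i+1\bmod(m+1))$ and $\theta=\rho\alpha$. The permutation $\rho$ has one cycle for each vertex. Multiplying a permutation by a transposition of elements of two different cycles merges these cycles. The transpositions in $\alpha$ correspond to the edges of the trees, so $\theta$ is a single cycle on each $V_c\times\{0,\dots,m\}$.

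For $v\in K_i$, attach the gate $\ell(v)$ to $(v,0)$ and the gate $\ell(v)^{-1}$ to $(\pi(v),i)$. Attach $\tau$ to $(v,0)$ if $v$ is a root, and $\id$ to all remaining elements. Lemma~\ref{l.counters} applies to $\theta$ and these gates.

Define $P(v)=\id$ at the roots and $P(v)=P(\pi(v))\ell(v)$ elsewhere. When the current vertex is $v$ and the data are $\omega$, consider the point $P(v)\omega$. Exactly one step of the cycle, the one carrying $\tau$ at the root, applies $\tau$ to this point. All other steps leave it unchanged. Hence a full cycle starting at $(v,0)$ transforms the data by $P(v)^{-1}\tau P(v)$.

Let $v_c$ have state $q_0$, fuel $c$ and all other counters zero. Then $P(v_c)=P_c$. The elements $(v_c,0)$ form a cell, whose code~\eqref{e.code} is $(x,0^c1y)$, and each cycle of $\theta$ meets this cell exactly once. Take a partition of $C$ containing this cell. The first return map to its box is the required map, and Lemma~\ref{l.closure} concludes the proof.
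\end{proof}

We can now execute any computable sequence of permutations, provided that we do it slowly enough.

\begin{theorem}\label{t.realization}
Let $g_k$ be a permutation of $\B^{n_k}$, computable from $k\ge1$. There are integers $c_1<c_2<\cdots$ satisfying
\begin{equation}\label{e.growth}
c_{k+1}\ge N_k:=2^{c_k+n_k+1}
\end{equation}
with the following property. Put $G_c=g_k$ if $c=c_k$, and $G_c=\id$ for all other $c$. Then
\[
F(x,y)=(G_{\val(y+1)}x,\;y+1)
\]
is realizable with a delay of the form $r(\val(y+1))$, where $r(c)\ge c$.
\end{theorem}
\begin{proof}
Let $\varphi$ flip the digit $x_1$, let $\tau$ flip $x_2$, and let $\kappa$ add $x_2$ to $x_1$. Then $\kappa^{-1}\tau\kappa\tau=\varphi$.

Every finite permutation is a product of two permutations of order at most $2$. Decompose $g_k$ in this way and let both factors also flip the digit number $n_k+1$. The product is still $g_k$. The factors are now involutions of $\B^{n_k+1}$ without fixed points, so they are conjugate to $\varphi$. We can thus compute permutations $\psi_{k,1},\psi_{k,2}$ of $\B^{n_k+1}$ such that
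\[
g_k=(\psi_{k,1}^{-1}\varphi\,\psi_{k,1})(\psi_{k,2}^{-1}\varphi\,\psi_{k,2}).
\]
Put $\psi_{0,i}=\id$.

Consider a counter machine with a special state $*$ and with a state reserved for each pair $(i,g)\in\{1,2\}\times\Gamma$. Let $\gamma_i$ take the value $g$ at the state $(i,g)$, and the value $\id$ at all states not of this form. The machine works in phases. In phase $k$ it writes $\psi_{k,i}\psi_{k-1,i}^{-1}$ as a product of gates for $i=1,2$ (Lemma~\ref{l.gates}). It spells out these products from right to left by passing through the reserved states. Then it idles, and finally it enters $*$ once, at a time that we call $c_k$. The idling lasts long enough to ensure~\eqref{e.growth}. This is possible because the machine can count the steps of each phase in a spare counter, which it reads during the next phase.

By construction, $\gamma_i(q_{c-1})\cdots\gamma_i(q_0)=\psi_{k,i}$ when $c=c_k$. Apply Proposition~\ref{p.machine} to $\gamma_i$ twice: once with $\eta(*)=\kappa$ and $\eta=\id$ elsewhere, and once with $\eta=\id$ everywhere. The product of the two resulting sequences is $\psi_{k,i}^{-1}\varphi\,\psi_{k,i}$ at $c=c_k$. At all other $c$ it is the identity, since $\tau^2=\id$. Multiplying the sequences for $i=1,2$ shows that $(G_c)$ is programmable. It remains to compose with the odometer of Example~\ref{x.odometer}.
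\end{proof}

\section{Randomness and Typicality}\label{s.rand}

\subsection{Algorithmic randomness}

A \defin{Martin-L\"of test} is a sequence of uniformly r.e.\ open sets $U_j\subset\B^\N$ with $\lambda(U_j)\le2^{-j}$. It is a \defin{Schnorr test} if the numbers $\lambda(U_j)$ are uniformly computable. A sequence is \defin{Martin-L\"of random}, or \defin{Schnorr random}, if it avoids $\bigcap_jU_j$ for every test of the respective kind. It is \defin{Kurtz random} if it belongs to no effectively closed null set.

We use the following standard facts~\cite{DH}. There is a universal Martin-L\"of test, whose intersection consists of all non-random sequences. Martin-L\"of randomness is invariant under $\sim$. If $x$ is Martin-L\"of random, then so is $(x,y)$ for almost every $y$ (van Lambalgen's theorem). Finally, if $(D_j)$ is a computable sequence of clopen sets with $\lambda(D_j)\le2^{-j}$, then a Schnorr random sequence belongs to only finitely many of them (this is a strong Borel--Cantelli test in the sense of~\cite{GHR}).

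We first turn tests into reverse martingales.

\begin{definition}
A \defin{filtration} is a computable sequence of integers $1\le n_1\le n_2\le\cdots$ and of partitions $\mathcal P_k$ of $\B^{n_k}$, subject to the two conditions below. The \defin{$k$-class} of $uz$, where $|u|=n_k$, is the set of all $u'z$ with $u'$ in the same part of $\mathcal P_k$ as $u$.
\begin{enumerate}[(i)]
\item The size of every part is a power of $2$.
\item Every $k$-class is contained in a $(k+1)$-class.
\end{enumerate}
We write $E_kf(x)$ for the mean of $f$ over the $k$-class of $x$, and $p_k(x)$ for the proportion of members of this class that begin with $1$. The filtration is \defin{ergodic} if $E_kf\to\int f\,d\lambda$ in measure for every $f$ of finite depth.
\end{definition}

A partition of $\B^n$ induces a partition of $\B^{n'}$ with the same classes whenever $n'\ge n$. We use this without comment. The alternation in the next proof follows the idea of the cutting and stacking construction in~\cite{FT}.

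\begin{lemma}\label{l.ML}
There is a filtration such that $p_k(x)$ diverges for every $x$ that is not Martin-L\"of random.
\end{lemma}
\begin{proof}
Take a universal test with $\lambda(U_j)\le8^{-j-2}$. List the pairs $(j,w)$ such that $[w]$ is enumerated into $U_j$, each pair infinitely often. Start with the partition into singletons. To treat $(j,w)$, first make the length of the words at least $|w|$. Then \emph{enlarge} every part of size exactly $4^j$ that contains an extension of $w$, by adding to it $3\cdot4^j$ singletons that begin with the digit $j\bmod2$. Different parts receive different singletons, and a singleton that is being enlarged is not given to another part.

We check that there are enough singletons. Fix $j$ and consider the parts of size $4^j$ that have been enlarged so far or are about to be. They define disjoint subsets of $\I$, each having at least the fraction $4^{-j}$ of its measure in $U_j$. Together with the singletons that they require, they account for a measure of at most $4^{j+1}\lambda(U_j)$. The sum over $j$ is at most $1/8$, whereas the words with a given first digit have measure $1/2$. So the construction never stops.

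If $x\in\bigcap_jU_j$, its class cannot keep any size $4^j$ forever. After its first change, the size runs through consecutive powers of $4$. At these changes $p_k(x)$ is alternately at least $3/4$ and at most $1/4$.
\end{proof}

\begin{lemma}\label{l.SK}
\begin{enumerate}[\upshape(a)]
\item If $x$ is not Kurtz random, there is an ergodic filtration in which the $k$-class of every $x'\sim x$ is eventually constant.
\item If $x$ is not Schnorr random, there is an ergodic filtration such that every $x'\sim x$ satisfies $p_k(x')=3/4$ for infinitely many $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both filtrations start with the partition of $\B$ into singletons. One step passes from a partition of $\B^n$ to a partition of $\B^{n'}$, where $n'\ge2n$, using a set $D$ of depth $n'$ with
\begin{equation}\label{e.small}
\lambda(D)\le2^{-3n-2}.
\end{equation}
Call $s\in\B^{n'-n}$ \emph{marked} if $[us]\subset D$ for some $u\in\B^n$. The proportion of marked words is at most $2^{-2n-2}$. In both constructions, $\B^ns$ will be a part of the new partition for all $s$ outside a proportion $2^{-n+1}$. The mean of a function of depth $n$ over such a part equals its integral, so the filtrations will be ergodic.

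For a clopen set $X$ let $X^{(j)}=\{u'z: uz\in X,\ |u|,|u'|\le j\}$. This set is clopen, and
\[
\lambda(X^{(j)})\le(j+1)2^{j+1}\lambda(X)\le4^{j+1}\lambda(X).
\]

(a) Form the part $\B^ns$ for each unmarked $s$, and keep the old parts for marked $s$. The points of $D$ then keep their classes. Since $x$ lies in an effectively closed null set, we can compute clopen sets containing $x$ of arbitrarily small measure. At step $j$ choose such a set $X$ for which $D=X^{(j)}$ satisfies~\eqref{e.small}. Every $x'\sim x$ belongs to $D$ at all sufficiently late steps.

(b) We maintain a singleton part $\{u_*\}$ with $u_*$ beginning with $1$. Call $s$ \emph{spare} if it is unmarked and begins with $1^n$. The proportion of spare words is at least $2^{-n}-2^{-2n-2}$, which is more than $2^n$ times the proportion of marked ones. Form the part $\B^ns$ for each $s$ that is not spare. If $s$ is marked, add to this part $2^n$ singletons $u_*s'$ with $s'$ spare, using different ones for different $s$. Keep the remaining old parts. One of the singletons $u_*s'$ is left over for the next step. In the new class of any point of $D$, exactly $3/4$ of the members begin with $1$.

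To choose the sets $D$ we split the test into two halves, as in~\cite{Bart}. Take a Schnorr test failed by $x$ and write each of its levels as a disjoint union of cylinders. This gives a computable sequence $([w_i])$ such that $\sum_i\lambda[w_i]$ is computable and $x\in[w_i]$ for infinitely many $i$. Put $l_{-2}=l_{-1}=1$. Compute integers in the order $I_0,I_1,l_0,I_2,l_1,I_3,\dots$, so that $(I_j)$ increases, $l_j\ge2l_{j-2}$,
\[
4^{j+1}\sum_{i\ge I_j}\lambda[w_i]\le2^{-3l_{j-2}-2},
\]
and $D_j=X_j^{(j)}$ has depth $l_j$, where $X_j=\bigcup_{I_j\le i<I_{j+1}}[w_i]$. Then $D_j$ can be used for a step from length $l_{j-2}$ to length $l_j$. So the even indices give one filtration and the odd indices another. For one of the two parities, $x$ belongs to infinitely many $X_j$. Every $x'\sim x$ then belongs to infinitely many $D_j$ of that parity.
\end{proof}

\subsection{Dynamical systems and typicality}

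For a map $T$ and a function $f$ we write $A^T_Nf=\frac1N\sum_{i<N}f\circ T^i$, omitting $T$ when it is clear. Let $\Lambda=[0]\times\I$ be the left half of the square.

\begin{definition}
A point is \defin{regular} for $T$ if its orbit visits every rectangle with a limit frequency. It is \defin{typical} if these frequencies are the areas of the rectangles.
\end{definition}

Equivalently, a point is typical if the averages of every continuous function on the closed square tend to its integral, as in~\cite{GHR}. The next proposition transfers the behavior of a filtration to every orbit of a baker map.

\begin{proposition}\label{p.transfer}
For every filtration there are a baker map $T$ and a constant $R$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item If the filtration is ergodic, then so is $T$.
\item If the orbit of $(x,y)$ visits $\Lambda$ with limit frequency $b$, then $p_k(x')\to\frac12+4R(b-\frac12)$ for some $x'\sim x$.
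\item If the orbit of $(x,y)$ is dense, then the $k$-classes of some $x'\sim x$ have unbounded size.
\end{enumerate}
\end{proposition}
\begin{proof}
Compute a permutation $g_k$ whose cycles are the parts of $\mathcal P_k$. Its order divides $2^{n_k}$. Let $F$, $G_c$, $c_k$, $N_k$ and $r$ be given by Theorem~\ref{t.realization}, and put $N_0=1$.

\medskip\noindent\emph{Step 1: averages of $F$.} We approximate $F$ by conjugates of the odometer, in the manner of Anosov and Katok~\cite{AK}. Let $G^k_c=G_c$ for $c\le c_k$ and $G_c^k=\id$ for $c>c_k$. For $k=0$ let all $G^0_c$ be the identity. For $i\ge0$ put
\[
H_k(i)=G^k_{\val(i)}\cdots G^k_{\val(1)},\qquad a_k(i)=\#\{j\in[1,i]:\val(j)=c_k\}.
\]
We claim that $H_k$ has period $N_k$ and that, for $k\ge1$,
\begin{equation}\label{e.H}
H_k(i)=H_{k-1}(i)\,g_k^{a_k(i)}.
\end{equation}
Assume that $H_{k-1}$ has period $N_{k-1}$, and argue by induction on $i$. If $\val(i)\ne c_k$, both sides are multiplied on the left by the same factor. If $\val(i)=c_k$, then $N_{k-1}$ divides $i$ and $G^{k-1}_{\val(i)}=\id$. Hence $H_{k-1}(i-1)=H_{k-1}(i)=\id$, and both sides equal $g_k^{a_k(i)}$. This proves~\eqref{e.H}. The periodicity of $H_k$ follows from $a_k(i+N_k)=a_k(i)+2^{n_k}$.

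Let $f(x,y)$ have finite depth and depend on $y$ only modulo $N_l$. For $k\ge l$ put
\[
f_k(x)=\frac1{N_k}\sum_{i<N_k}f(H_k(i)x,\,i).
\]
Then $f_l$ has finite depth and $\int f_l\,d\lambda=\int f\,d\mu$. The function $a_k$ is constant on each interval $[jN_{k-1},(j+1)N_{k-1})$, and it is equidistributed modulo $2^{n_k}$ on $[0,N_k)$. So~\eqref{e.H} gives $f_k=E_kf_{k-1}$ for $k>l$. As the classes increase, $f_k=E_kf_l$.

By periodicity, $H_k(y)$ makes sense for a $2$-adic integer $y$. Suppose that
\begin{equation}\label{e.quiet}
\val(y+i)<c_{k+1}\qquad\text{for }1\le i\le N_k.
\end{equation}
Then $F^i(x,y)=(H_k(y+i)H_k(y)^{-1}x,\,y+i)$ for $i\le N_k$. Since $H_k(y)^{-1}x$ lies in the $k$-class of $x$, we obtain
\begin{equation}\label{e.avg}
A^F_{N_k}f(x,y)=f_k(H_k(y)^{-1}x)=E_kf_l(x)\qquad(k>l).
\end{equation}

By~\eqref{e.growth}, condition~\eqref{e.quiet} fails on a set of measure at most $N_k2^{-N_k}$. If the filtration is ergodic, then $A^F_{N_k}f\to\int f\,d\mu$ in measure for all $f$ of finite depth. By the ergodic theorem, $F$ is then ergodic.

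\medskip\noindent\emph{Step 2: the map $T$.} Let $S$ be a rearrangement of a figure $Z=\Omega\sqcup W$ that realizes $F$. It is a tower over $F$, so the area of $Z$ is
\[
R=\sum_{c\ge0}2^{-c-1}r(c).
\]
This is a dyadic rational. Adding a floor over the rectangle $\I\times[1^j]$ increases $r(c)$ by one for $c\ge j$, and increases $R$ by $2^{-j}$. We may therefore assume that $R$ is a power of $2$.

Let $h(x,y)=1+x_1$ on the base $\Omega$, and $h=0$ on $W$. The mean of $h$ over $Z$ is $\bar h=3/(2R)$. The function $h'=\frac12+\frac14(h-\bar h)$ has mean $1/2$, and its values are multiples of $1/(8R)$ in $[0,1]$. On $Z^*=Z\times\{0,\dots,8R-1\}$ define
\[
S^*(\omega,i)=(\omega,i+1)\ \text{ if }i<8R-1,\qquad S^*(\omega,8R-1)=(S\omega,0).
\]
Rescale $Z^*$ by a power of $2$ so that its area is $1$. The figure $\{(\omega,i):i<8Rh'(\omega)\}$ has area $1/2$, so some rearrangement $Z^*\to\Omega$ takes it to $\Lambda$. Let $T$ be the conjugate of $S^*$ by this rearrangement.

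A tower over an ergodic map is ergodic, which proves (a). The $T$-orbit of any $(x,y)$ corresponds to an $S^*$-orbit that passes through a base point $(x',y')$ with $x'\sim x$. Along the $F$-orbit of $(x',y')$, the first coordinate stays in the union of the classes of $x'$. If this union is finite, the orbit misses a rectangle of the base. This proves (c).

\medskip\noindent\emph{Step 3: proof of (b).} We rename the base point $(x',y')$ as $(x,y)$. The hypothesis gives $A^S_nh'(x,y)\to b$, that is,
\[
A^S_nh(x,y)\to a:=\bar h+4(b-\tfrac12).
\]
The $N$-th return to the base takes place at time $t_N=\sum_{i=1}^Nr(\val(y+i))$. The sum of $h$ before that time is $\Sigma_N=\sum_{i<N}h(F^i(x,y))\in[N,2N]$, and $\Sigma_N/t_N\to a$.

We first show that $a>0$. There are infinitely many $i\ge1$ such that $c=\val(y+i)$ exceeds $\val(y+j)$ for all $1\le j<i$. Such an $i$ is at most $2^c$, since $y+i-2^c$ has a larger valuation. Put $N=i+2^c-1\ge2^c$. Among $y+1,\dots,y+N$ the residues modulo $2^{c+1}$ are distinct and non-zero. Hence
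\[
t_N\le\sum_{j\le c}2^{c-j}r(j)\le2^{c+1}R\le2RN.
\]
This holds for arbitrarily large $N$, so $a\ge1/(2R)$.

It follows that $t_N=O(N)$ and that $t_{N+1}/t_N\to1$, because $\Sigma_{N+1}/\Sigma_N\to1$. Therefore
\begin{equation}\label{e.gaps}
\max_{1\le i\le N}r(\val(y+i))=o(N).
\end{equation}
Since $r(c)\ge c$ and $c_{k+1}\ge N_k$, condition~\eqref{e.quiet} holds for all large $k$. Then~\eqref{e.avg}, with $f=1+x_1$ and $l=0$, gives $\Sigma_{N_k}/N_k=1+p_k(x)$.

Among $y+1,\dots,y+2^m$, exactly $2^{m-c-1}$ terms have valuation $c$ for each $c<m$, and one term remains. By~\eqref{e.gaps} this term is negligible, so $t_{2^m}/2^m\to R$. We conclude that
\[
1+p_k(x)=\frac{\Sigma_{N_k}}{t_{N_k}}\cdot\frac{t_{N_k}}{N_k}\longrightarrow aR=\tfrac32+4R(b-\tfrac12).\qedhere
\]
\end{proof}

\subsection{Proof of the main result}\label{s.main}

Let $T_U$ be the baker map that Proposition~\ref{p.transfer} associates with the filtration of Lemma~\ref{l.ML}.

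\begin{theorem}\label{t.main}
Let $x\in\I$, and let $y$ range over $\I$. Within each of the following groups, the three properties are equivalent.
\begin{enumerate}[\upshape A.]
\item
\begin{enumerate}[\upshape(i)]
\item $x$ is Martin-L\"of random.
\item For every baker map, $(x,y)$ is regular for almost every $y$.
\item For some $y$, the $T_U$-orbit of $(x,y)$ visits $\Lambda$ with a limit frequency.
\end{enumerate}
\item
\begin{enumerate}[\upshape(i)]
\item $x$ is Schnorr random.
\item For every ergodic baker map, $(x,y)$ is typical for almost every $y$.
\item For every ergodic baker map, the orbit of some $(x,y)$ visits $\Lambda$ with frequency $1/2$.
\end{enumerate}
\item
\begin{enumerate}[\upshape(i)]
\item $x$ is Kurtz random.
\item For every ergodic baker map, the orbit of $(x,y)$ is dense for almost every $y$.
\item For every ergodic baker map, the orbit of some $(x,y)$ is dense.
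\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The implications \textbf{(ii)$\Rightarrow$(iii)} are immediate.

\medskip\noindent\textbf{(iii)$\Rightarrow$(i).} In A, Proposition~\ref{p.transfer}(b) gives $x'\sim x$ for which $p_k(x')$ converges. By Lemma~\ref{l.ML}, $x'$ is Martin-L\"of random, and hence so is $x$.

In B, suppose that $x$ is not Schnorr random. Apply Proposition~\ref{p.transfer} to the filtration of Lemma~\ref{l.SK}(b). The resulting map is ergodic. If the orbit of some $(x,y)$ visited $\Lambda$ with frequency $1/2$, we would have $p_k(x')\to1/2$ for some $x'\sim x$. The lemma excludes this.

In C, use Lemma~\ref{l.SK}(a) and Proposition~\ref{p.transfer}(c) in the same way.

\medskip\noindent\textbf{(i)$\Rightarrow$(ii).} This direction uses known arguments. A baker map extends to a computable measure-preserving homeomorphism of $\B^\N\times\B^\N$. V'yugin's theorem~\cite{Vyu} states that, for a computable map preserving a computable measure, the averages of a computable observable converge at every Martin-L\"of random point. Together with van Lambalgen's theorem, this proves A.

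For B we use the effectiveness of ergodic convergence (compare~\cite{AGT,FT}). Let $f$ be the indicator of a rectangle. By ergodicity we can compute $m_1<m_2<\cdots$ such that $d_j=|A_{m_j}f-\int f\,d\mu|$ has integral at most $8^{-j}$. For $N\ge M_j:=2^jm_j$ we have $|A_Nf-A_NA_{m_j}f|\le2^{-j}$, and so
\[
\Bigl|A_Nf-\int f\,d\mu\Bigr|\le A_Nd_j+2^{-j}.
\]
Let $C_j$ be the clopen set where $A_Nd_j>2^{-j}$ for some $N\in[M_j,M_{j+1})$. The maximal inequality gives $\mu(C_j)\le4^{-j}$. Write $(C_j)_x$ for its section over $x$. The sets $D_j=\{x:\lambda((C_j)_x)>2^{-j}\}$ form a computable sequence of clopen sets with $\lambda(D_j)\le2^{-j}$. A Schnorr random $x$ lies in finitely many of them. By the Borel--Cantelli lemma, for almost every $y$ the point $(x,y)$ lies in finitely many $C_j$, and then $A_Nf(x,y)\to\int f\,d\mu$.

For C, let $C_n$ be the set of points whose first $n$ iterates avoid a given rectangle. By ergodicity $\mu(C_n)\to0$. For rational $\varepsilon>0$, the set of $x$ with $\lambda((C_n)_x)\ge\varepsilon$ for all $n$ is effectively closed and null. So if $x$ is Kurtz random, the orbit of $(x,y)$ meets the rectangle for almost every $y$. In both B and C, it remains to note that there are countably many rectangles.
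\end{proof}

\subsection{Mixing maps}

With one more coordinate, ergodicity can be replaced by mixing. We mean mixing in the usual sense, with no rate of decay required. A \defin{baker endomorphism} of the cube $\I^3$ is a volume-preserving map given, on a finite partition into sets $[u]\times[v]\times[w]$, by rules $(ux,vy,wz)\mapsto(u'x,v'y,w'z)$. It need not be invertible.

\begin{theorem}
A real $x\in\I$ is Schnorr random if and only if every mixing baker endomorphism of the cube has a typical point of the form $(x,y,z)$.
\end{theorem}
\begin{proof}
For Schnorr random $x$, the proof of B(i)$\Rightarrow$(ii) applies with $(y,z)$ in place of $y$.

Otherwise, let $T$ be an ergodic baker map for which B(iii) fails. We use a classical random time change (see~\cite{Mei}): $\widetilde T(\omega,\delta z)=(T^\delta\omega,z)$ for $\delta\in\B$. This is a baker endomorphism. Write $Uf=f\circ T$. If $f,g\in L^2(\mu)$, if $f',g'$ are functions of $z$ of depth $l$, and if $n\ge l$, then
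\[
\int\bigl((f\otimes f')\circ\widetilde T^n\bigr)\,(g\otimes g')
=\int f'\,d\lambda\cdot2^{-l}\sum_{w\in\B^l}g'(w)\Bigl\langle U^{w_1+\dots+w_l}\Bigl(\frac{1+U}2\Bigr)^{n-l}f,\;g\Bigr\rangle.
\]
By the spectral theorem and ergodicity, $(\frac{1+U}2)^nf\to\int f\,d\mu$ in $L^2$. So the right side tends to the product of the four integrals, and $\widetilde T$ is mixing.

Suppose that $(x,y,z)$ is typical for $\widetilde T$. Its orbit visits $\Omega\times[1]$ with frequency $1/2$ and $\Lambda\times[1]$ with frequency $1/4$. Along the visits to $\Omega\times[1]$, the first two coordinates run through the $T$-orbit of $(x,y)$. That orbit would then visit $\Lambda$ with frequency $1/2$, a contradiction.
\end{proof}

\subsection{The projection is needed}

Baker maps test each coordinate of a point completely, but they can miss a dependence between the two.

\begin{theorem}\label{t.projection}
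There is a point of $\Omega$ that is not Kurtz random, but is regular for every baker map and typical for every ergodic one.
\end{theorem}
\begin{proof}
For $k\ge1$ put $m=2^{9k}$ and $L=2^{13k}$, and define
\[
\xi_k=y_{L+2m+1}+\sum_{i=1}^m(x_iy_{L+i}+y_iy_{L+m+i})\bmod2,\qquad\chi_k=(-1)^{\xi_k},\qquad\rho_k=\prod_{i=1}^k(1+\chi_i).
\]
Let $\nu$ be the measure under which the digits $y_{L+2m+1}$ are determined by the equations $\xi_k=0$, and all other digits are fair and independent. It is carried by an effectively closed $\mu$-null set, and $\nu(\Omega)=1$. For $g$ of finite depth, $\int g\,d\nu=\int g\rho_k\,d\mu$ when $k$ is large. We show that $\nu$-almost every point has the stated properties.

Fix a baker map $T$ and a function $f:\Omega\to[0,1]$ of finite depth. Let $C$ bound this depth and the lengths of the words defining $T$. On each square $[u]\times[v]$ with $|u|=|v|\ge Cj$, the map $T^j$ is given by a single rule. The function $A_Nf$ has depth $CN$. For $a\in[0,1]$ and $N'\le N''$ let
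\[
g=\max\Bigl(a,\max_{N'\le N\le N''}A_Nf\Bigr).
\]
We claim that whenever $2^k\ge2C$,
\begin{equation}\label{e.claim}
\Bigl|\int g\,\rho_{k-1}\chi_k\,d\mu\Bigr|\le3\cdot2^{-k}.
\end{equation}

Put $J=2^{8k}$ and $K=2^{12k}$, so that $CJ\le m$ and $CK\le L/2$. Note that $\rho_{k-1}$ has depth $L/2$. Let $\Pi$ be the union of the squares of depth $m$ on which $T^j=\id$ for some $1\le j\le J$. The function $g$ is constant on each of them, so $\Pi$ contributes $0$ to~\eqref{e.claim}.

Let $w$ be a function of depth $L/2$ that vanishes on $\Pi$, and let $1\le j\le J$. On a square of depth $m$ outside $\Pi$ we have $T^j(ux,vy)=(u'x,v'y)$, where $|v'|=m-d$, $|d|\le m$ and $(u',v')\ne(u,v)$. The product $w\cdot(w\circ T^j)$ has depth $L$. If $d\ne0$, the digit $y_{L+2m+1+\max(d,0)}$ occurs in $\xi_k+\xi_k\circ T^j$ exactly once, as a linear term. If $d=0$, this sum is a non-zero linear form in $y_{L+1},\dots,y_{L+2m}$ on the square. In both cases $(w\chi_k)\cdot((w\chi_k)\circ T^j)$ has integral zero over the square. By invariance of $\mu$, the functions $(w\chi_k)\circ T^j$ with $0\le j<J$ are pairwise orthogonal.

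Now let $G:\Omega\to[0,1]$ satisfy $|G\circ T^j-G|\le J/K$ for $0\le j<J$. Averaging over $j$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{e.orth}
\Bigl|\int w\chi_kG\,d\mu\Bigr|\le\|w\|_\infty\bigl(J^{-1/2}+J/K\bigr)=2^{1-4k}\|w\|_\infty.
\end{equation}

Write $g=\max(g',g'')$, where $g'$ collects $a$ and the terms with $N\le K$, and $g''$ collects $0$ and the terms with $N>K$. Then $g'$ has depth $L/2$, and $|g''\circ T^j-g''|\le J/K$ for $0\le j<J$. Rounding $g'$ down to a multiple of $4^{-k}$ changes the integral over $\Omega\setminus\Pi$ by at most $4^{-k}$. For each of the $4^k+1$ rounded values $t$, apply~\eqref{e.orth} with $G=\max(t,g'')$. Here $w$ equals $\rho_{k-1}$ on the part of $\Omega\setminus\Pi$ where $g'$ rounds to $t$, and $0$ elsewhere, so $\|w\|_\infty\le2^{k-1}$. The total is at most $4^{-k}+(4^k+1)2^{-3k}\le3\cdot2^{-k}$, which proves~\eqref{e.claim}.

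Since $\rho_k-\rho_{k-1}=\rho_{k-1}\chi_k$, summing over $k>l$ gives
\[
\Bigl|\int g\,d\nu-\int g\rho_l\,d\mu\Bigr|\le3\cdot2^{-l}\qquad\text{whenever }2^l\ge C.
\]
Let $N''\to\infty$ and then $N'\to\infty$. The same bound follows for $g=\max(a,f^*)$, where $f^*=\limsup_NA_Nf$.

First take $a=0$ and apply the bound to $f$ and to $1-f$. The function $f^*+(1-f)^*$ is at least $1$, with equality exactly where $A_Nf$ converges. It equals $1$ $\mu$-almost everywhere, so letting $l\to\infty$ shows that its $\nu$-integral is $1$. Thus $A_Nf$ converges $\nu$-almost everywhere.

If $T$ is ergodic, take $a=\int f\,d\mu$. We get $\int\max(a,f^*)\,d\nu=a$, so $f^*\le\int f\,d\mu$ holds $\nu$-almost everywhere. The same applies to $1-f$, so the limit is $\int f\,d\mu$. There are countably many baker maps and rectangles, and the theorem follows.
\end{proof}

\end{document}
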